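\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\B}{\mathbf{B}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Pluricanonical forms with higher order poles]{Pluricanonical forms with higher order poles and degenerations of general type}
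\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we prove an extension theorem for the adjoint divisor $K_G+kQ$, $k\geq 2$, where $Q$ is a smooth divisor in a Moishezon manifold $G$. All positivity assumptions are made on $Q$ alone. As a first application, certain Fano fibrations on $Q$ extend to $G$ although $Q$ need not be ample. As a second, we prove Koll\'ar's conjecture on degenerations with a component of general type when projective components are attached to a manifold of general type along submanifolds of its ample locus. Neither the central fiber nor the total space is assumed to be K\"ahler. We do not settle Koll\'ar's conjecture in general, nor Nakayama's conjecture on plurigenera in Fujiki's class $\mathcal C$.

\vskip10pt
\noindent
{\bf MSC~Classification (2020):} 32G05, 14D06, 14E30, 32J27
\end{abstract}
\maketitle

\tableofcontents

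\section{Introduction}
The plurigenera $P_m$ are constant in smooth projective families by the work of Siu~\cite{Siu98,Siu02}. Siu conjectured the same for K\"ahler families. After partial results of Levine~\cite{Lev83} and Cao-P\u aun~\cite{CP20}, this was proved for K\"ahler total spaces by Li-P\u aun-Wang-Zhou~\cite{LPWZ26}. In the deformation theory of Dolbeault cohomology classes developed by Xia~\cite{Xia19}, these theorems say that pluricanonical forms are unobstructed.

As recalled in \cite{Xia19}, Nakayama~\cite{Nak04} expects it to be enough that the central fiber is in Fujiki's class $\mathcal C$. In the same spirit, Koll\'ar~\cite{Kol21b} conjectured the following. Let $\pi:\cX\to\Delta$ be a flat proper morphism to a disc, and suppose that one component of the central fiber $X_0$ is of general type. Then $\pi$ is Moishezon and the nearby fibers are of general type. Koll\'ar~\cite{Kol21a} proved this when $X_0$ is projective with canonical singularities. See \cite{Tak07,RT20} for plurigenera in Moishezon families, and \cite{CRW26} for K\"ahler degenerations with nef canonical bundle. The difficulty in both conjectures is that the total space has no polarization to start Siu's induction. The Moishezon property itself can be lost in a small deformation~\cite{Cam91,LP92}.

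The main aim of this paper is to treat a situation where the induction can be run on one component of $X_0$ at a time. Suppose that $X_0=V\cup G$, where $V$ is the blow-up of a manifold $Y$ along a submanifold of codimension $c$ and $Q=V\cap G$ is the exceptional divisor. A pluricanonical form on $Y$ is a section on $V$ of a multiple of $K_{\cX}-cG$. On $G$ this divisor is $K_G+(c+1)Q$. We therefore have to extend forms whose poles along $Q$ are worse than logarithmic. Our first result does this.

\begin{theorem}[=Theorem \ref{thm-ext}]\label{thm-ext-0}
Let $G$ be a connected Moishezon manifold of dimension $n\geq2$, let $Q\subset G$ be a smooth connected divisor, and let $L=K_G+kQ$ for an integer $k\geq 2$. Assume that $L|_Q$ is nef.
\begin{itemize}
\item[$(i)$] $L$ is pseudo-effective, and its pullback to a suitable projective modification has no non-nef point over $Q$.
\item[$(ii)$] If $m\geq1$ and $mL|_Q-K_Q$ is nef and big, then the restriction map
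\[
H^0(G,mL)\longrightarrow H^0(Q,mL|_Q)
\]
is surjective.
\end{itemize}
\end{theorem}

The extension theorems of \cite{EP08,DHP13} and their predecessors concern a divisor $Q$ of coefficient one. For that coefficient Theorem~\ref{thm-ext-0} is false (Example~\ref{ex-k1}). Our induction is the one introduced by Siu. The additional observation is that the extra copy of $Q$ restores, at each step, the positivity used up by the vanishing theorem. For projective $G$, statement $(i)$ is close in spirit to the cone theorem for non-lc pairs~\cite{Fuj11}. Its conclusion is one of the hypotheses in Hashizume's minimal model program for such pairs~\cite{Has23}.

The problem of extending a morphism from an ample divisor goes back to Sommese~\cite{Som76}; see \cite{BI09} for a survey. The following consequence needs neither the ampleness of the divisor nor the projectivity of the ambient manifold.

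\begin{corollary}[=Corollary \ref{cor-fib}]\label{cor-fib-0}
Let $Q$ be a smooth connected divisor with normal bundle $N$ in a connected Moishezon manifold $G$. Let $q:Q\to S$ be a surjective morphism onto a normal projective variety, with connected fibers of positive dimension. Assume that $N$ is $q$-ample and that $K_Q+cN=q^*H$, where $c\geq1$ is an integer and $H$ is ample. Then $q$ extends to a meromorphic map $G\dashrightarrow S$ which is holomorphic near $Q$. If $q$ is a $\PP^{c-1}$-bundle, then $G$ is bimeromorphic to $S\times\PP^c$.
\end{corollary}

For degenerations, we have the following result, in which $\B_+$ denotes the augmented base locus.

\begin{theorem}[=Theorem \ref{thm-deg}]\label{thm-deg-0}
Let $Y$ be a projective manifold of general type. Let $S_1,\dots,S_r\subset Y\setminus\B_+(K_Y)$ be disjoint compact connected submanifolds of codimensions $c_j\geq1$. Let $V$ be the blow-up of $Y$ along them and $Q_j\subset V$ the inverse image of $S_j$. Let $\pi:\cX\to\Delta$ be a proper morphism from a connected complex manifold, whose central fiber is a reduced simple normal crossing divisor
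\[
X_0=V+G_1+\cdots+G_r .
\]
Assume that the $G_j$ are projective and pairwise disjoint, with $G_j\cap V=Q_j$. Then, after shrinking $\Delta$, the following hold.
\begin{itemize}
\item[$(i)$] $\pi$ is Moishezon, and $X_t$ is of general type for every $t\neq0$.
\item[$(ii)$] If all $c_j\geq2$, then $P_m(X_t)=P_m(Y)$ for every $m\geq1$ and $t\neq0$.
\end{itemize}
\end{theorem}

If $K_Y$ is ample, the $S_j$ are arbitrary disjoint submanifolds. We do not assume that the polarizations of the components agree on the $Q_j$. Note also that $K_{\cX}$ is negative on the fibers of $Q_j\to S_j$ when $c_j\geq2$. Degenerations of exactly this shape, with $Y$ Fano or Calabi-Yau, are the source of well-known non-algebraic threefolds (Section~\ref{sec-examples}). Theorem~\ref{thm-deg-0} says that such surgeries cannot destroy general type.

These results fall short of both conjectures. In particular, they give no new case of Nakayama's conjecture for smooth families. The remaining difficulties are described in Section~\ref{sec-remarks}.

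\section{Base loci and effective divisors}\label{sec-base}
In this section, $W$ is a connected projective manifold of dimension $n\geq2$. We recall some facts about base loci and prove the two results on which the extension theorem rests.

\subsection{Base loci and multiplier ideals}
For a $\Q$-divisor $D$, let $\B(D)$ be its stable base locus. Fix an ample divisor $H$. The augmented base locus $\B_+(D)$ is $\B(D-\delta H)$ for small rational $\delta>0$. The non-nef locus is
\[
\B_-(D)=\bigcup_{\delta\in\Q_{>0}}\B(D+\delta H).
\]
Neither depends on $H$. For big $D$ and $y\in W$, set
\[
\sigma_y(D)=\inf\{\mult_yT\mid 0\leq T\sim_\Q D\}.
\]
We use the following standard results.
\begin{itemize}
\item[(B1)] (Nakamaye, \cite[Thm.\,10.3.5]{Laz04}.) If $D$ is nef and big, then $\B_+(D)$ is the union of the positive-dimensional subvarieties $Z$ with $D^{\dim Z}\cdot Z=0$.
\item[(B2)] (\cite[Sec.\,2]{ELMNP06}.) If $D$ is big, then $y\notin\B_-(D)$ if and only if $\sigma_y(D)=0$. In that case the asymptotic multiplier ideal $\cJ(\|D\|)$ is trivial at $y$.
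\item[(B3)] (Nadel, \cite[Thm.\,9.4.8 and 11.2.12]{Laz04}.) Let $D$ be an integral divisor. If $T$ is an effective $\Q$-divisor and $D-T$ is ample, then $H^1(W,\cO(K_W+D)\otimes\cJ(T))=0$. If $D$ is big, then $H^1(W,\cO(K_W+D)\otimes\cJ(\|D\|))=0$.
\end{itemize}
When a set is said to be disjoint from a divisor, we mean disjoint from its support. A divisor is nef on a compact Moishezon space if it has nonnegative degree on every curve.

\subsection{Adding an effective divisor}
\begin{lemma}\label{lem-add}
Let $M$ be a $\Q$-divisor and $\Gamma\neq0$ an effective $\Q$-divisor on $W$.
\begin{itemize}
\item[$(i)$] If $\B(M)$ is disjoint from $\Gamma$ and $M+\Gamma$ is ample on $\Supp\Gamma$, then $\B_+(M+\Gamma)$ is disjoint from $\Gamma$.
\item[$(ii)$] If $\B_-(M)$ is disjoint from $\Gamma$ and $M+\Gamma$ is nef on $\Supp\Gamma$, then $\B_-(M+\Gamma)$ is disjoint from $\Gamma$, and
\begin{equation}\label{eq-vol}
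\vol(M+\Gamma)\geq (M+\Gamma)^{n-1}\cdot\Gamma .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
For $(i)$, let $\nu:\widetilde W\to W$ resolve the base ideal of a sufficiently divisible multiple of $M$. We may take $\nu$ to be an isomorphism near $\Gamma$, and we regard $\Gamma$ as a divisor on $\widetilde W$. Write $\nu^*M=P+E$, where $P$ is semi-ample and $E\geq0$ is disjoint from $\Gamma$. The divisor $P'=P+\Gamma$ is ample on $\Supp\Gamma$ and has nonnegative degree on every curve not contained in $\Supp\Gamma$. Hence it is nef.

Let $Z$ be a subvariety of dimension $d>0$ which meets $\Gamma$. If $Z\subset\Supp\Gamma$, then $P'^d\cdot Z>0$. Otherwise $\Gamma\cdot Z$ is a nonzero effective cycle in $\Supp\Gamma$, and
\begin{equation}\label{eq-PZ}
P'^{d}\cdot Z=P'^{d-1}\cdot P\cdot Z+P'^{d-1}\cdot\Gamma\cdot Z\geq P'^{d-1}\cdot\Gamma\cdot Z>0 .
\end{equation}
Taking $Z=\widetilde W$ shows that $P'$ is big and that \eqref{eq-vol} holds in this case. By (B1), $\B_+(P')$ is disjoint from $\Gamma$.

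For small $\eta>0$ we have $\B(P'-\eta\nu^*H)\subseteq\B_+(P')$. Since
\[
\nu^*(M+\Gamma-\eta H)=(P'-\eta\nu^*H)+E,
\]
the stable base locus of $M+\Gamma-\eta H$ is disjoint from $\Gamma$. This proves $(i)$.

For $(ii)$, apply $(i)$ and the volume estimate just obtained to $M+\delta H$. Then let $\delta\to0$ and use the continuity of the volume.
\end{proof}

\subsection{The induction}
\begin{proposition}\label{prop-ind}
Let $N\neq0$ and $B$ be reduced divisors on $W$ without common component, such that $N+B$ has simple normal crossings. Let $\Gamma$ be an effective integral divisor with $\Supp\Gamma=N$, and set
\[
L=K_W+N+B+\Gamma .
\]
If $L$ is nef on $N$, then $\B_-(L)$ is disjoint from $N$.
\end{proposition}

\begin{proof}
By Fujita's vanishing theorem on the projective scheme $N$ \cite[Thm.\,1.4.35]{Laz04} and Castelnuovo-Mumford regularity, there is an ample divisor $A$ on $W$ with the following property: $\cO_N(A-\Gamma)\otimes P$ is globally generated for every nef line bundle $P$ on $N$. We claim that
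\begin{equation}\label{eq-claim}
\B_+(A+jL)\cap N=\emptyset,\qquad\forall j\geq0 .
\end{equation}
This implies the proposition, and it is clear for $j=0$.

Assume \eqref{eq-claim} for some $j$ and put $M=A+jL$. Choose an ample $\Q$-divisor $H'$ such that $\B(M-H')$ is disjoint from $N$. Choose a rational number $0<\eta<1$ such that $H'+\eta B$ is ample. Let $T$ be $1/l$ times a general member of $|l(M-H')|$, where $l\geq2$ is sufficiently divisible, and set
\[
\cJ=\cJ\big((1-\eta)B+T\big).
\]
By Bertini's theorem, $B+T$ has simple normal crossing support outside $\B(M-H')$, and there $(1-\eta)B+T$ has coefficients less than one. Thus $\cJ$ is trivial near $N$.

The divisor $B+M-(1-\eta)B-T\sim_\Q H'+\eta B$ is ample. Hence (B3) gives
\[
H^1\big(W,\cO(K_W+B+M)\otimes\cJ\big)=0 .
\]
Put $M_1=K_W+N+B+M=A+(j+1)L-\Gamma$. From the exact sequence
\[
0\to\cO(M_1-N)\otimes\cJ\to\cO(M_1)\otimes\cJ\to\cO_N(M_1)\to0
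\]
we see that every section of $\cO_N(M_1)$ extends to $W$. By the choice of $A$, the sheaf $\cO_N(M_1)$ is globally generated. So $\B(M_1)$ is disjoint from $N$. Finally, $M_1+\Gamma=A+(j+1)L$ is ample on $N$, and Lemma~\ref{lem-add}\,$(i)$ gives \eqref{eq-claim} for $j+1$.
\end{proof}

\section{Extension of forms with higher order poles}\label{sec-ext}
In this section, we prove Theorem~\ref{thm-ext-0} and its corollary. We keep the notation $G,Q,k,L$ of that theorem.

\subsection{The choice of a projective model}
On a projective modification of $G$, the crepant pullback of $kQ$ has negative coefficients, so Proposition~\ref{prop-ind} does not apply directly. The next lemma moves these coefficients away from the non-log canonical locus. Its proof is the usual procedure for principalizing a pair of monomials; compare \cite{Gow05}.

\begin{lemma}\label{lem-model}
There is a modification $\mu:W\to G$ from a projective manifold such that
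\[
\mu^*L=K_W+\sum_i d_iD_i,\qquad d_i\in\mathbb Z,
\]
where $\sum D_i$ has simple normal crossings and consists of the strict transform of $Q$ and the exceptional divisors, and no $D_i$ with $d_i\geq2$ meets a $D_j$ with $d_j\leq0$.
\end{lemma}

\begin{proof}
By the theorems of Moishezon and Hironaka, there is a modification with all these properties except possibly the last. Put $a_i=1-d_i$. Call $\{i,j\}$ \emph{bad} if $D_i\cap D_j\neq\emptyset$ and $a_ia_j<0$. Attach to a bad pair the invariant
\[
\big(\max(|a_i|,|a_j|),\ \min(|a_i|,|a_j|)\big),
\]
ordered lexicographically.

Take a bad pair of maximal invariant, say with $|a_i|\geq|a_j|$, and blow up $D_i\cap D_j$. The strict transforms of $D_i$ and $D_j$ are disjoint. Each new divisor $D$ has $a=a_i+a_j$. If $a=0$, no new bad pair appears.

If $a\neq0$, then $a$ has the sign of $a_i$, and both $|a|$ and $|a_j|$ are less than $|a_i|$. Suppose that $D$ forms a bad pair with $D_l$. Then $\{i,l\}$ was bad before the blow-up, so $|a_l|\leq|a_j|$ by maximality. The new pair therefore has smaller invariant.

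In either case the number of bad pairs of maximal invariant drops. After finitely many blow-ups there is no bad pair.
\end{proof}

Fix such a modification and set
\[
N=\sum_{d_i\geq2}D_i,\quad \Gamma=\sum_{d_i\geq2}(d_i-1)D_i,\quad B=\sum_{d_i=1}D_i,\quad F=\sum_{d_i<0}(-d_i)D_i .
\]
Then
\begin{equation}\label{eq-Lprime}
\mu^*L+F=K_W+N+B+\Gamma .
\end{equation}
The divisor $F$ is exceptional and disjoint from $N$. The strict transform of $Q$ lies in $N$ because $k\geq2$. An exceptional divisor whose image is not contained in $Q$ has $d_i<0$, because $G$ is smooth. Hence $\mu(N)=Q$.

\subsection{The extension theorem}
\begin{theorem}\label{thm-ext}
Assume that $L|_Q$ is nef, and let $\mu:W\to G$ be as in Lemma~\ref{lem-model}.
\begin{itemize}
\item[$(i)$] $\B_-(\mu^*L)$ is disjoint from $\mu^{-1}(Q)$. In particular, $L$ is pseudo-effective.
\item[$(ii)$] If $m\geq1$ and $mL|_Q-K_Q$ is nef and big, then $H^0(G,mL)\to H^0(Q,mL|_Q)$ is surjective.
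\end{itemize}
\end{theorem}

\begin{proof}
$(i)$ The divisor \eqref{eq-Lprime} is nef on $N$, since $\mu(N)=Q$ and $F$ is disjoint from $N$. By Proposition~\ref{prop-ind},
\begin{equation}\label{eq-N}
\B_-(\mu^*L+F)\cap N=\emptyset .
\end{equation}
We have to remove $F$ and to pass from $N$ to the whole of $\mu^{-1}(Q)$.

Let $A$ be an ample divisor on $W$, and write $\mu^*\mu_*A=A+E_0$ with $E_0$ exceptional. Choose an ample divisor $H$ such that $H-A-E_0$ is ample. Fix $y\in\mu^{-1}(Q)$, put $x=\mu(y)$, and choose $x'\in N$ with $\mu(x')=x$.

For rational $\delta>0$, \eqref{eq-N} provides an effective $\Q$-divisor
\[
T'\sim_\Q\mu^*L+F+\delta A
\]
which does not pass through $x'$. Let $T=\mu_*T'$. The difference between $\mu^*T$ and $T'-F+\delta E_0$ is exceptional and $\Q$-linearly trivial, so it is zero. Near $x'$ we thus have $\mu^*T=\delta E_0$, and therefore
\[
\mult_xT\leq\mult_{x'}\mu^*T=\delta\mult_{x'}E_0 .
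\]
If $\mult_xT>0$, the pair $(G,T/\mult_xT)$ is log canonical at $x$ \cite[Prop.\,9.5.13]{Laz04}. So $\mult_y\mu^*T\leq a\mult_xT$, where $a$ is the log discrepancy over $G$ of the exceptional divisor of the blow-up of $y$. Hence $\mult_y\mu^*T\leq C\delta$, with $C$ independent of $\delta$.

Now
\[
\mu^*L+\delta H\sim_\Q\mu^*T+\delta(H-A-E_0),
\]
and the last term is ample. So $\mu^*L+\delta H$ is big and $\sigma_y(\mu^*L+\delta H)\leq C\delta$. The left side is a non-increasing function of $\delta$, so it vanishes for every $\delta>0$. By (B2), $y\notin\B_-(\mu^*L+\delta H)$ for every $\delta>0$. This means that $y\notin\B_-(\mu^*L)$.

$(ii)$ Set
\[
R=mL-K_G-Q=(m-1)L+(k-1)Q .
\]
Then $R|_Q=mL|_Q-K_Q$ is nef and big. Put $Z=\mu^*Q$. By $(i)$, we may apply Lemma~\ref{lem-add}\,$(ii)$ to the divisors $(m-1)\mu^*L$ and $(k-1)Z$. It shows that $\B_-(\mu^*R)$ is disjoint from $Z$ and that
\[
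\vol(\mu^*R)\geq(k-1)(R|_Q)^{n-1}>0 .
\]
So $\mu^*R$ is big. By (B2), the ideal $\cJ=\cJ(\|\mu^*R\|)$ is trivial near $Z$. By (B3),
\[
H^1\big(W,\cO(K_W+\mu^*R)\otimes\cJ\big)=0 .
\]
As in the proof of Proposition~\ref{prop-ind}, it follows that every section on the scheme $Z$ of
\[
K_W+Z+\mu^*R=\mu^*(mL)+K_{W/G}
\]
extends to $W$.

Let $u\in H^0(Q,mL|_Q)$, and let $\jmath$ be the Jacobian section of $K_{W/G}$. The section $\jmath\cdot\mu^*u$ on $Z$ extends to $W$. Since $K_{W/G}$ is effective and exceptional, the extension equals $\jmath\cdot\mu^*U$ for some $U\in H^0(G,mL)$. The map $\mu$ is an isomorphism over a general point of $Q$, so $U|_Q=u$.
\end{proof}

\subsection{Extension of fibrations}
\begin{lemma}\label{lem-inj}
Assume that $Q$ is covered by curves $C$ with $L\cdot C=0$ and $Q\cdot C>0$. Then $H^0(G,mL)\to H^0(Q,mL|_Q)$ is injective for every $m$.
\end{lemma}

\begin{proof}
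A nonzero section vanishing to order exactly $j\geq1$ along $Q$ induces a nonzero section of $(mL-jQ)|_Q$. This line bundle has negative degree on the curves $C$, so it has no such section.
\end{proof}

\begin{corollary}\label{cor-fib}
Let $q:Q\to S$ be a surjective morphism onto a normal projective variety, with connected fibers of positive dimension. Assume that $N_{Q/G}$ is $q$-ample and that $K_Q+cN_{Q/G}=q^*H$, where $c\geq1$ is an integer and $H$ is ample. Then $q$ extends to a meromorphic map $g:G\dashrightarrow S$ which is holomorphic near $Q$. If $q$ is a $\PP^{c-1}$-bundle, then $G$ is bimeromorphic to $S\times\PP^c$.
\end{corollary}

\begin{proof}
Take $L=K_G+(c+1)Q$, so that $L|_Q=q^*H$. For large $m$, the divisor
\[
mL|_Q-K_Q=(m-1)q^*H+cN_{Q/G}
\]
is ample. By Theorem~\ref{thm-ext} and Lemma~\ref{lem-inj}, restriction identifies $H^0(G,mL)$ with $H^0(S,mH)$. Choose $m$ such that $mH$ is also very ample. Then $|mL|$ has no base point on $Q$. By Lemma~\ref{lem-inj}, every homogeneous relation among these sections on $S$ holds on $G$. So $|mL|$ defines the required map $g$.

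Suppose now that $q$ is a $\PP^{c-1}$-bundle. Then $c\geq2$, and $N_{Q/G}$ restricts to $\cO(1)$ on the fibers. After a modification away from $Q$, we may assume that $g$ is a morphism. Let $G\to S'\to S$ be its Stein factorization. The map $Q\to S'$ gives a section of $S'\to S$, so $S'=S$.

A general fiber $G_s$ is thus a connected Moishezon manifold containing $Q_s=\PP^{c-1}$ with normal bundle $\cO(1)$. A line in $Q_s$ has ample normal bundle in $G_s$. Hence $G_s$ has no nonzero holomorphic $1$-form, and $H^1(G_s,\cO)=0$ by Hodge symmetry. It follows that $|Q_s|$ is base point free of dimension $c$. Since $Q_s^c=1$, it defines a bimeromorphic morphism $G_s\to\PP^c$. Therefore $G$ is bimeromorphic to the main component of $\PP(g_*\cO(Q))$, which is birational to $S\times\PP^c$.
\end{proof}

\section{Degenerations with a component of general type}\label{sec-deg}
In this section, we prove Theorem~\ref{thm-deg-0}. The plan is to make a twist of $K_{\cX}$ nef on each component of $X_0$ without touching the double locus, and then to count sections.

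\subsection{Results from the minimal model program}
A \emph{step} for a divisor $D$ on a normal space $X$ is a diagram $X\to Z\leftarrow X^+$ of proper bimeromorphic morphisms in which $-D$ is ample over $Z$, the morphism $X^+\to Z$ is small, and the transform of $D$ is ample over $Z$. We use three known results.

\begin{theorem}[Hashizume \cite{Has23}]\label{thm-has}
Let $X$ be a projective manifold, $\Theta$ an effective $\Q$-divisor and $A$ an ample $\Q$-divisor. Suppose that $D=K_X+\Theta+A$ is pseudo-effective, that its non-nef locus is disjoint from the non-lc locus of $(X,\Theta)$, and that $D$ is semi-ample on the non-lc locus. Then a finite sequence of steps for $D$ makes $D$ nef.
\end{theorem}

\begin{lemma}[Koll\'ar]\label{lem-kol}
Let $\cX\to\Delta$ be flat and proper, and let $U\subset X_0$ be an open subset with canonical singularities. Consider a step for the canonical divisor of $U$ which is an isomorphism outside a compact subset of $U$, and let $X_0^+$ be the resulting modification of $X_0$. After shrinking $\Delta$, it extends to a fiberwise bimeromorphic map $\cX\dashrightarrow\cX^+$, where $\cX^+\to\Delta$ is flat and proper with central fiber $X_0^+$. This map is an isomorphism near $X_0\setminus U$. Near the transform of $U$, the divisor $K_{\cX^+}$ is $\Q$-Cartier and the fibers have canonical singularities.
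\end{lemma}

\begin{proof}
For $U=X_0$ this is the disc case of \cite[Thm.\,2]{Kol21a}, and the proof given there is local over the target of the contraction. Indeed, the contraction $\phi_0:X_0\to Z_0$ satisfies $R^1\phi_{0*}\cO=0$, so it extends to $\phi:\cX\to\mathcal Z$ by \cite[11.4]{KM92}. The morphism $\phi$ is an isomorphism near $X_0\setminus U$, and we leave $\cX$ unchanged there. Over the image of $U$, one takes $\cX^+$ to be the relative Proj of the canonical algebra of $\phi$. By Nakayama's extension theorem for bimeromorphic morphisms \cite[VI.3.8]{Nak04}, this algebra restricts onto the canonical algebra of $\phi_0$. This gives finite generation and identifies the central fiber, as in \cite{Kol21a}. The last assertion is \cite[VI.5.2]{Nak04}.
\end{proof}

\begin{theorem}[Takayama \cite{Tak07}; see also \cite{RT20}]\label{thm-tak}
Let $\cX\to\Delta$ be a proper Moishezon morphism from a connected manifold, with connected fibers and smooth over $\Delta\setminus\{0\}$. Then $P_m(X_t)$ is independent of $t\neq0$, and it is at least the sum of the $m$-th plurigenera of the components of $X_0$.
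\end{theorem}

\subsection{The degeneration theorem}
\begin{theorem}\label{thm-deg}
Let $Y$, $S_j$, $c_j$, $V$, $Q_j$, $G_j$ and $\pi:\cX\to\Delta$ be as in Theorem~\ref{thm-deg-0}. After shrinking $\Delta$, the morphism $\pi$ is Moishezon and $X_t$ is of general type for $t\neq0$. If all $c_j\geq2$, then $P_m(X_t)=P_m(Y)$ for all $m\geq1$ and $t\neq0$.
\end{theorem}

\begin{proof}
Let $n=\dim Y$. The case $n=1$ is classical, so we assume $n\geq2$. Shrink $\Delta$ so that $\pi$ is smooth over $\Delta\setminus\{0\}$. Write $\beta:V\to Y$ for the blow-up. For rational $\varepsilon\geq0$, set
\[
\cL_\varepsilon=K_{\cX}-\sum_j(c_j+\varepsilon)G_j .
\]
This restricts to $K_{X_t}$ for $t\neq0$. We have $G_j|_V=Q_j$, $G_j|_{G_j}=-Q_j$ and $K_V=\beta^*K_Y+\sum(c_j-1)Q_j$. By adjunction,
\begin{equation}\label{eq-res}
\cL_\varepsilon|_V=\beta^*K_Y-\varepsilon\sum_jQ_j,\qquad
\cL_\varepsilon|_{G_j}=K_{G_j}+(c_j+1+\varepsilon)Q_j .
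\end{equation}

\emph{Step 1: the component $V$.} By \cite{BCHM10}, a finite sequence of steps for $K_Y$ leads to a minimal model $Y'$, which maps onto the canonical model $Y^c$. All these maps are isomorphisms over $Y\setminus\B_+(K_Y)$, and so near the $S_j$. The same steps transform $V$ into the blow-up $V'$ of $Y'$ along the $S_j$.

For small $\varepsilon>0$, the transform of $\cL_\varepsilon|_V$ on $V'$ is the pullback of an ample $\Q$-divisor on the blow-up of $Y^c$ along the $S_j$. It is therefore nef and big on $V'$ and ample on each $Q_j$. We fix such an $\varepsilon$.

\emph{Step 2: the components $G_j$.} We drop the index $j$ and put
\[
L=K_G+(c+1)Q,\qquad D=L+\varepsilon Q .
\]
By \eqref{eq-res} and Step 1, $L|_Q=\beta^*K_Y|_Q$ is nef and $D|_Q$ is ample. Proposition~\ref{prop-ind}, with $N=Q$, $B=0$ and $\Gamma=cQ$, shows that $\B_-(L)$ is disjoint from $Q$. By Lemma~\ref{lem-add}\,$(ii)$, $D$ is big and $\B_-(D)$ is disjoint from $Q$.

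Write $D\sim_\Q H+E$ with $H$ ample and $E\geq0$. For small rational $\eta>0$,
\[
(1+\eta)D\sim_\Q K_G+\Theta+\eta H,\qquad\Theta=(c+1+\varepsilon)Q+\eta E,
\]
and the non-lc locus of $(G,\Theta)$ has support $Q$. The divisor $D$ is ample on this locus. By Theorem~\ref{thm-has}, finitely many steps for $D$ give $G\dashrightarrow G'$ with $D$ nef on $G'$.

The curves contracted in a step are $D$-negative, so they lie in the non-nef locus of $D$. A step does not change the asymptotic vanishing orders of $D$. By induction, every step is an isomorphism near $Q$. Away from $Q$ we have $D=K_G$. Hence these are steps for the canonical divisor, and they preserve canonical singularities.

\emph{Step 3: the total space.} None of the steps above meets the double locus. We apply Lemma~\ref{lem-kol} to each of them in turn and obtain a flat proper morphism $\pi':\cX'\to\Delta$. It is fiberwise bimeromorphic to $\pi$, and its central fiber is
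\[
X_0'=V'\cup G_1'\cup\cdots\cup G_r' .
\]
For $t\neq0$ the fiber $X_t'$ has canonical singularities, so it has the same plurigenera as $X_t$. The transform of $\cL_\varepsilon$ is $\Q$-Cartier, nef on every component of $X_0'$, and big on $V'$.

\emph{Step 4: counting sections.} Let $\mathcal M$ be a Cartier multiple of this transform. A nef line bundle on a projective scheme of dimension at most $n$ satisfies $h^i=O(l^{n-1})$ for its $l$-th power and $i>0$ \cite[Thm.\,1.4.40]{Laz04}. We use this together with the exact sequence
\[
0\to\cO_{X_0'}\to\cO_{V'}\oplus\bigoplus_j\cO_{G_j'}\to\bigoplus_j\cO_{Q_j}\to0 .
\]
It gives
\[
h^1(X_0',l\mathcal M)=O(l^{n-1}),\qquad
h^0(X_0',l\mathcal M)\geq\frac{(\mathcal M|_{V'})^n}{n!}\,l^n-O(l^{n-1}).
\]
Let $\mathcal R$ be the stalk of $R^1\pi'_*\cO(l\mathcal M)$ at $0$. The long exact sequence for multiplication by $t$ gives
\[
h^0(X_0',l\mathcal M)=\rank\pi'_*\cO(l\mathcal M)+\dim\ker(t:\mathcal R\to\mathcal R),
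\]
and
\[
\dim\ker(t:\mathcal R\to\mathcal R)\leq\dim\mathcal R/t\mathcal R\leq h^1(X_0',l\mathcal M).
\]
So the rank of $\pi'_*\cO(l\mathcal M)$ grows like $l^n$. Thus $\mathcal M$ is relatively big and $\pi$ is Moishezon. Moreover, $K_{X_t'}$ is big for every $t\neq0$, so $X_t$ is of general type.

\emph{Step 5: the plurigenera.} Theorem~\ref{thm-tak} now gives $P_m(X_t)\geq P_m(V)=P_m(Y)$.

Assume that all $c_j\geq2$. The lines in the fibers of $Q_j\to S_j$ cover $Q_j$. They have degree $0$ for $\cL_0$ and degree $1$ for $N_{Q_j/G_j}$. By Lemma~\ref{lem-inj}, a section of $m\cL_0$ on $X_0$ is determined by its restriction to $V$. By \eqref{eq-res},
\[
h^0(X_0,m\cL_0)\leq h^0(V,m\beta^*K_Y)=P_m(Y).
\]
Upper semicontinuity gives $P_m(X_t)\leq P_m(Y)$ for small $t\neq0$. By Theorem~\ref{thm-tak}, equality holds for all $t\neq0$.
\end{proof}

\begin{remark}\label{rk-moishezon}
Suppose that the $G_j$ are only Moishezon. By \eqref{eq-res} and Theorem~\ref{thm-ext}, every $m$-canonical form on $Y$ still extends to a section of $m\cL_0$ on $X_0$ when $m$ is large. By Corollary~\ref{cor-fib}, $G_j$ is still bimeromorphic to $S_j\times\PP^{c_j}$ when $c_j\geq2$. The projectivity of $G_j$ is used to remove the base locus lying in $G_j\setminus Q_j$.
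\end{remark}

\section{Examples on the necessity of the hypotheses}\label{sec-examples}
In this section, we show that the main hypotheses above cannot be omitted.

\begin{example}\label{ex-k1}
Let $G=Q\times\PP^1$ with $K_Q$ ample, and regard $Q$ as a fiber of the second projection. For every real $k$, the restriction of $K_G+kQ$ to $Q$ is ample. For $k<2$, this divisor is negative on the curves $\{x\}\times\PP^1$, so it is not pseudo-effective. Hence the bound $k\geq2$ in Theorem~\ref{thm-ext} is sharp.
\end{example}

\begin{example}
Let $G$ be the Hopf surface defined by $(z,w)\mapsto(az,bw)$, where $0<|b|<|a|<1$. Let $Q=\{z=0\}$ and $Q'=\{w=0\}$. Then $K_G+2Q=Q-Q'$ has degree zero on $Q$. Its degree with respect to a Gauduchon metric is a positive multiple of $\log|b|-\log|a|$, which is negative. So it is not pseudo-effective, and Theorem~\ref{thm-ext}\,$(i)$ fails for general compact complex manifolds.
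\end{example}

\begin{example}
Let $G\subset\PP^4$ be a smooth quadric and $Q=\PP^1\times\PP^1$ a hyperplane section. Then $K_Q+2N_{Q/G}=0$. Neither projection of $Q$ extends to a meromorphic map holomorphic near $Q$. Indeed, the indeterminacy locus of a nonconstant map $G\dashrightarrow\PP^1$ is a curve, and every curve meets $Q$. So $H$ cannot be taken merely nef in Corollary~\ref{cor-fib}.

These quadrics are the components $G_j$ in the semistable model of a conifold transition. There $Y$ is a Calabi-Yau threefold and the $S_j$ are rational curves with normal bundle $\cO(-1)^{\oplus2}$. The smooth fibers can have $b_2=0$ \cite{Fri91}, in which case they are not Moishezon.
\end{example}

\begin{example}
Let $Y=\PP^3$ and let $S_1,\dots,S_r$ be disjoint twistor lines. Let each $G_j$ be the flag threefold blown up along a twistor line. By Donaldson-Friedman~\cite{DF89}, the union $V\cup G_1\cup\cdots\cup G_r$ is smoothed by twistor spaces of the connected sum of $r$ copies of $\PP^2$. For large $r$, the general such smoothing is not Moishezon. Every component of the central fiber is projective, and the configuration has the shape required in Theorem~\ref{thm-deg}. Only the positivity of $K_Y$ is missing.
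\end{example}

\section{Concluding remarks}\label{sec-remarks}
Let $X_0$ be a Moishezon manifold of general type, and consider a smooth family with central fiber $X_0$. Blowing up the pluricanonical base locus in the total space produces a degeneration whose new components are Moishezon. One then meets extension problems of the kind solved in Theorem~\ref{thm-ext}.

Our method does not control this process, for two reasons. First, the canonical model need not be Gorenstein, so the pole orders that occur need not be integers. Example~\ref{ex-k1} shows that the extension theorem fails for pole orders between $1$ and $2$. Second, the extended forms may acquire a new base locus, as in Remark~\ref{rk-moishezon}. The construction must then be repeated on components which meet one another.

A natural next question is whether Theorem~\ref{thm-deg} holds when the $S_j$ meet $\B_+(K_Y)$. It would also be interesting to know whether Theorem~\ref{thm-ext} holds for all manifolds in Fujiki's class $\mathcal C$.

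\begin{thebibliography}{ELMNP06}

\bibitem[BCHM10]{BCHM10}
C. Birkar, P. Cascini, C. D. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BI09]{BI09}
M. C. Beltrametti and P. Ionescu, \emph{A view on extending morphisms from ample divisors}, arXiv:0907.2338.

\bibitem[Cam91]{Cam91}
F. Campana, \emph{The class $\mathcal C$ is not stable by small deformations}, Math. Ann. \textbf{290} (1991), 19--30.

\bibitem[CP20]{CP20}
J. Cao and M. P\u aun, \emph{On extension of pluricanonical forms defined on the central fiber of a K\"ahler family}, preprint, 2020.

\bibitem[CRW26]{CRW26}
J. Chen, S. Rao and K. Wang, \emph{Matsumura's extension problem for pluricanonical forms in K\"ahler families I: the smooth and essentially Moishezon cases}, arXiv:2609.40040.

\bibitem[DF89]{DF89}
S. Donaldson and R. Friedman, \emph{Connected sums of self-dual manifolds and deformations of singular spaces}, Nonlinearity \textbf{2} (1989), 197--239.

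\bibitem[DHP13]{DHP13}
J.-P. Demailly, C. D. Hacon and M. P\u aun, \emph{Extension theorems, non-vanishing and the existence of good minimal models}, Acta Math. \textbf{210} (2013), 203--259.

\bibitem[ELMNP06]{ELMNP06}
L. Ein, R. Lazarsfeld, M. Musta\c t\u a, M. Nakamaye and M. Popa, \emph{Asymptotic invariants of base loci}, Ann. Inst. Fourier \textbf{56} (2006), 1701--1734.

\bibitem[EP08]{EP08}
L. Ein and M. Popa, \emph{Extension of sections via adjoint ideals}, arXiv:0811.4290.

\bibitem[Fri91]{Fri91}
R. Friedman, \emph{On threefolds with trivial canonical bundle}, Proc. Sympos. Pure Math. \textbf{53} (1991), 103--134.

\bibitem[Fuj11]{Fuj11}
O. Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 727--789.

\bibitem[Gow05]{Gow05}
R. A. Goward, \emph{A simple algorithm for principalization of monomial ideals}, Trans. Amer. Math. Soc. \textbf{357} (2005), 4805--4812.

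\bibitem[Has23]{Has23}
K. Hashizume, \emph{Minimal model program for normal pairs along log canonical locus}, arXiv:2310.13904.

\bibitem[KM92]{KM92}
J. Koll\'ar and S. Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. \textbf{5} (1992), 533--703.

\bibitem[Kol21a]{Kol21a}
J. Koll\'ar, \emph{Deformations of varieties of general type}, arXiv:2101.10986.

\bibitem[Kol21b]{Kol21b}
J. Koll\'ar, \emph{Moishezon morphisms}, arXiv:2102.02614.

\bibitem[Laz04]{Laz04}
R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[Lev83]{Lev83}
M. Levine, \emph{Pluri-canonical divisors on K\"ahler manifolds}, Invent. Math. \textbf{74} (1983), 293--303.

\bibitem[LP92]{LP92}
C. LeBrun and Y. S. Poon, \emph{Twistors, K\"ahler manifolds, and bimeromorphic geometry II}, J. Amer. Math. Soc. \textbf{5} (1992), 317--325.

\bibitem[LPWZ26]{LPWZ26}
Y. Li, M. P\u aun, Z. Wang and X. Zhou, \emph{Psh variation of singular K\"ahler-Einstein metrics and invariance of plurigenera for smooth K\"ahler families}, arXiv:2610.07826.

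\bibitem[Nak04]{Nak04}
N. Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs \textbf{14}, 2004.

\bibitem[RT20]{RT20}
S. Rao and I-H. Tsai, \emph{Invariance of plurigenera and Chow-type lemma}, arXiv:2011.03306.

\bibitem[Siu98]{Siu98}
Y.-T. Siu, \emph{Invariance of plurigenera}, Invent. Math. \textbf{134} (1998), 661--673.

\bibitem[Siu02]{Siu02}
Y.-T. Siu, \emph{Extension of twisted pluricanonical sections with plurisubharmonic weight and invariance of semipositively twisted plurigenera for manifolds not necessarily of general type}, Complex geometry (G\"ottingen, 2000), Springer, 2002, 223--277.

\bibitem[Som76]{Som76}
A. J. Sommese, \emph{On manifolds that cannot be ample divisors}, Math. Ann. \textbf{221} (1976), 55--72.

\bibitem[Tak07]{Tak07}
S. Takayama, \emph{On the invariance and the lower semi-continuity of plurigenera of algebraic varieties}, J. Algebraic Geom. \textbf{16} (2007), 1--18.

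\bibitem[Xia19]{Xia19}
W. Xia, \emph{Deformations of Dolbeault cohomology classes}, arXiv preprint, 2019.

\end{thebibliography}

\end{document}
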